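\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\tvr}{\tilde\vr}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\tu}{\tilde u}
\newcommand{\tc}{\tilde c}
\newcommand{\ts}{\tilde s}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{\,{\rm d}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iQ}{\int_0^\tau\!\!\int_\Omega}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}
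\newcommand{\Ee}{\mathcal{E}_\ep}
\newcommand{\Me}{\mathcal{M}_\ep}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Planar rarefaction waves as limits of weak solutions to the Navier--Stokes--Fourier system: general pressure laws, vacuum, and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the Navier--Stokes--Fourier system with dissipation of order $\ep$, whose data approach those of a planar rarefaction wave. In two dimensions we prove convergence in energy, uniformly up to the initial time. The result covers finite energy data, general monoatomic pressure laws, and waves of any strength, possibly with vacuum, under an explicit condition on the entropy of the wave. In three dimensions we show that cavitation is the only possible obstruction to convergence to such a wave without vacuum. For bounded temperatures and a smaller range of entropies, the maximal relative energy is comparable to the initial one plus $\ep$.
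\end{abstract}

{\bf Keywords:} Navier--Stokes--Fourier system, inviscid limit, rarefaction wave, vacuum, convergence rate.

\section{Introduction}

Feireisl and Neves \cite{FeNe} studied the convergence of weak solutions of the Navier--Stokes--Fourier system to a planar rarefaction wave as the dissipation vanishes. Their theorem gives no rate, excludes waves with vacuum, and concerns one pressure law, tuned to the entropy of the wave. Here we treat general monoatomic gases and waves with vacuum, and we determine the order of the error for solutions with bounded temperature. We also revisit a step of their proof which, as far as we can see, needs a new argument. We supply one in two dimensions.

\subsection{Navier--Stokes--Fourier system}

We write the \emph{Navier--Stokes--Fourier (NSF) system} for the density $\vr$, temperature $\vt$ and velocity $\vu$ in its entropy form:
\begin{align*}
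\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p_\ep&=\Div\bS,\\
\partial_t(\vr s_\ep)+\Div(\vr s_\ep\vu)+\Div\frac{\vq}{\vt}&=\sigma,\qquad
\sigma\equiv\frac1\vt\Big(\bS:\Grad\vu-\frac{\vq\cdot\Grad\vt}{\vt}\Big).
\end{align*}
In dimension $d=2,3$, the viscous stress and the heat flux are
\[
\bS=\ep\mu(\vt)\Big(\Grad\vu+\Grad^t\vu-\frac2d\Div\vu\,\mathbb I\Big)+\ep\eta(\vt)\Div\vu\,\mathbb I,
\qquad \vq=-\ep\kappa(\vt)\Grad\vt .
\]
The state functions are those of a monoatomic gas, $p=\frac23\vr e$, with a small radiative correction:
\[
p_\ep=p+a\vt^4,\quad \vr e_\ep=\vr e+3a\vt^4,\quad \vr s_\ep=\vr s+4a\vt^3,\qquad a=a(\ep)>0 .
\]

\subsection{Planar rarefaction wave solutions}

Let $c=\sqrt{5p/(3\vr)}$ be the speed of sound. Take two distinct states $(\tvr_L,\tvt_L,\tu_L)$, $(\tvr_R,\tvt_R,\tu_R)$ with positive densities and temperatures. We call the solution $(\tvr,\tvt,\tu)(x_1/t)$ of the associated Riemann problem for the Euler system a \emph{rarefaction wave} if it has no shock and no contact discontinuity. It contains one or two fans, in which
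\[
\tu\mp\tc=x_1/t,\qquad \tu\pm3\tc={\rm const},\qquad \ts={\rm const},
\]
see \cite{CHHS}. Two fans enclose either a constant state or a vacuum. In the vacuum we set $\tvr=\tvt=\tc=0$ and $\tu=x_1/t$. The entropies $\ts_L$, $\ts_R$ may differ only if a vacuum is present.

The functions $\tu$, $\tc$ are continuous and piecewise affine in $x_1/t$, and
\begin{equation}\label{fan}
\tu_L<\tu_R,\qquad 3|\partial_{x_1}\tc|\le\partial_{x_1}\tu,\qquad \partial_{x_1}\tu=\frac3{4t}\ \text{ in the fans}.
\end{equation}
We regard the wave, with velocity $\tilde\vu=(\tu,0)$, as a flow in
\[
\Omega=(-L,L)\times\mathbb T^{d-1},\qquad \mathbb T=\mathbb R/\mathbb Z,
\]
where $L$ is so large that the fans stay away from $\partial\Omega$ for $t\le T$.

\subsection{Stability of planar rarefaction waves}

We attach to the wave a number $K$, depending only on its entropy and on the pressure law. In \cite{FeNe} the wave has entropy $\ts=1$. For the same law, and many others, $K<1$ if $\ts\le6$ and $K<5$ if $\ts\le47$. For comparison, the stable noble gases at room conditions have entropies between $15$ and $21$ in these units. Our results are as follows.
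\begin{itemize}
\item If $d=2$ and $K<5$, all weak solutions whose data converge in energy tend to the wave, uniformly on $[0,T]$.
\item If $d=3$ and $K<5$, the same is true under a condition that makes the entropy flux $\vq/\vt$ vanish in the limit. For waves without vacuum this condition is also necessary.
\item If $K<1$, the wave has no vacuum and the temperature stays bounded, the maximal relative energy is comparable to the initial one plus $\ep$.
\end{itemize}
The theorem in \cite{FeNe} is stated for $d=3$ with no such condition. Its proof absorbs the entropy flux into the entropy production, and Remark \ref{gap} shows that the energy bounds alone do not permit this. For $d=3$ we can dispense with the condition only for prepared data (Proposition \ref{prep}). The case $K\ge5$ with general data is also left open.

Uniqueness of planar rarefaction waves for the Euler system was proved by Chen and Chen \cite{CheChe} and by Feireisl, Kreml, and Vasseur \cite{FeKrVa}. The latter proof uses the minimum principle $s\ge\ts$, which is not available with heat conduction. The barotropic inviscid limit is due to Feireisl and Novotn\'y \cite{FeNoR}. Li, Wang, and Wang \cite{LiWanWan} construct particular smooth solutions of the NSF system that converge with a rate; see Hou et al.\ \cite{Hou} for waves with vacuum and Duan et al.\ \cite{Duan} for large time behaviour. Limits of weak solutions to smooth Euler flows are studied in \cite{Fe16,FeKlMa}, and iterated limits to entropy waves in \cite{FaLaVa}.

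The proofs rest on three ingredients:
\begin{itemize}
\item A capacity argument showing that, for $d=2$, the entropy flux vanishes even if the flow cavitates. It applies Caccioppoli's inequality with logarithmic cut--offs built from the density.
\item The relative energy computation of \cite{FeKrVa,FeNe}. We do not ask the remainder to have a sign, only to produce growth slower than $t$.
\item A wave smoothed on the viscous scale, in the spirit of Xin \cite{Xin}, and a Poincar\'e inequality on lines that needs no lower bound on the density.
\end{itemize}

Section \ref{M} contains the hypotheses and results, and Section \ref{U} the uniform bounds. The entropy flux is studied in Section \ref{F} and the relative energy in Section \ref{R}. Sections \ref{P1} and \ref{P2} complete the proofs.

\section{Basic hypotheses and main results}\label{M}

We write $A\lesssim A'$ if $A\le CA'$ with $C$ independent of $\ep$ and of the solution, and $A\approx A'$ if the converse holds as well. Lebesgue measure is often omitted from integrals.

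\subsection{Constitutive relations}

As in \cite{FeNo,FeNoOpen}, with $Z=\vr\vt^{-3/2}$,
\[
p=\vt^{5/2}P(Z),\qquad \vr e=\frac32p,\qquad s=S(Z),\qquad S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2}.
\]
We assume that $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\[
0<\tfrac53P(Z)-ZP'(Z)\lesssim Z\ \ (Z>0),\qquad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\qquad \lim_{Z\to\infty}S(Z)=0 .
\]
The coefficients $\mu,\eta,\kappa\in C^1[0,\infty)$ are those of \cite{FeNe}:
\[
\mu(\vt)\approx1+\vt,\qquad 0\le\eta(\vt)\lesssim1+\vt,\qquad \kappa(\vt)\approx1+\vt^\beta,\quad\beta>6 .
\]

The function $S$ is a decreasing bijection of $(0,\infty)$. Define $B$ by $B(S(Z))=(\frac32P(Z))^{3/5}/Z$. Then
\begin{equation}\label{B}
\vr e=\big(\vr B(s)\big)^{5/3},\qquad B'(S(Z))=\frac35\Big(\frac32P(Z)\Big)^{-2/5},\qquad \frac{B'}{B}(S(Z))=\frac{2Z}{5P(Z)} .
\end{equation}
Hence $B\in C^2$, $B''>0$, and $B$ grows exponentially. For a reference entropy $\ts$ we put
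\begin{equation}\label{K}
b=\frac{B'(\ts)}{B(\ts)},\qquad \zeta=b(s-\ts),\qquad \Phi=\frac{B(s)}{B(\ts)}-1-\zeta,\qquad
K(\ts)=\sup_{s>0,\ s\ne\ts}\frac{\zeta^2}{4\Phi}<\infty .
\end{equation}
For a rarefaction wave, let
\[
K=\max\{K(\ts_L),K(\ts_R)\},\qquad \alpha_K=\max\Big\{0,\tfrac12\sqrt{1+3K}-1\Big\}.
\]
Thus $\alpha_K<1$ exactly when $K<5$. The strength of the wave plays no role in $K$.

\begin{Lemma}\label{index}
Suppose that $P(Z)/Z$ is nondecreasing and $P'(0)=1$. Then $K(\ts)<1$ for $\ts\le6$, and $K(\ts)<5$ for $\ts\le47$.
\end{Lemma}

\begin{proof}
By \eqref{B}, $\log B$ is convex and $b\le\frac25$. Therefore $\Phi\ge e^\zeta-1-\zeta$ and $\zeta\ge-\frac25\ts$. The function
$(e^\zeta-1-\zeta)/\zeta^2=\int_0^1(1-z)e^{z\zeta}\D z$ is increasing. It exceeds $1.49/5.76>\frac14$ at $\zeta=-2.4$, and $17.8/353.44>\frac1{20}$ at $\zeta=-18.8$.
\end{proof}

The lemma applies to every convex $P$ with $P'(0)=1$, in particular to the law used in \cite{FeNe}.

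\subsection{Boundary conditions}

On $x_1=-L$ and $x_1=L$, the velocity and the temperature take the values of the left and the right state, respectively. So does the density, on the part of $\partial\Omega$ where $\vu\cdot\mathbf n<0$. The signs of $\tu_L$, $\tu_R$ are arbitrary.

\subsection{Weak solutions to the NSF system}

We use the weak solutions of \cite[Chapter 12]{FeNoOpen}, as does \cite{FeNe}. They satisfy $0\le\vr\in C_{\rm weak}([0,T];L^{5/3}(\Omega))$ and $\vt>0$ a.e., and their energy is bounded in time. The functions $\vu$, $\vt^{\beta/2}$, $\log\vt$ belong to $L^2(0,T;W^{1,2}(\Omega))$ and have the prescribed traces. In addition:
\begin{itemize}
\item {\bf Equation of continuity.} For all $\tau$ and $\varphi\in C^1([0,T]\times\overline\Omega)$,
\begin{equation}\label{W1}
\Big[\iO\vr\varphi\Big]_0^\tau+\int_0^\tau\!\!\int_{\partial\Omega}\vr\varphi\,\vu\cdot\mathbf n=\iQ\vr(\partial_t\varphi+\vu\cdot\Grad\varphi).
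\end{equation}
\item {\bf Momentum equation.} It holds weakly, with test functions in $C^1_c([0,T]\times\Omega;\mathbb R^d)$.
\item {\bf Entropy inequality.} For a.a.\ $\tau$ and $0\le\varphi\in C^1_c([0,T]\times\Omega)$,
\begin{equation}\label{W2}
\iQ\varphi\sigma\le\Big[\iO\vr s_\ep\varphi\Big]_0^\tau-\iQ\Big(\vr s_\ep(\partial_t\varphi+\vu\cdot\Grad\varphi)+\frac\vq\vt\cdot\Grad\varphi\Big).
\end{equation}
\item {\bf Ballistic energy inequality.} Let $\vU$ and $\Theta>0$ be $C^1$ extensions of the boundary velocity and temperature, and let $\vw=\vu-\vU$. For a.a.\ $\tau$,
\begin{align}
&\Big[\iO\Big(\frac12\vr|\vw|^2+\vr e_\ep-\Theta\vr s_\ep\Big)\Big]_0^\tau
+\int_0^\tau\!\!\int_{\partial\Omega}(\vr e_\ep-\Theta\vr s_\ep)\,\vu\cdot\mathbf n+\iQ\Theta\sigma\nonumber\\
&\quad\le-\iQ\Big((\vr\vw\otimes\vw+p_\ep\mathbb I-\bS):\Grad\vU+\vr\vw\cdot(\partial_t\vU+\vU\cdot\Grad\vU)\Big)\nonumber\\
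&\qquad-\iQ\Big(\vr s_\ep(\partial_t\Theta+\vu\cdot\Grad\Theta)+\frac\vq\vt\cdot\Grad\Theta\Big).\label{W3}
\end{align}
\end{itemize}
On the outflow boundary, $\vr\ge0$ denotes the trace of the density. By the first two equations, \eqref{W3} for one extension $\vU$ implies it for all. Lipschitz test functions are admissible by approximation.

For the global existence of such solutions we refer to \cite[Chapter 12, Theorem 18]{FeNoOpen}. We use only the properties just listed.

\subsection{Main results}

Consider a reference state with density $r$, temperature $\Theta$, velocity $\vU$, entropy $\ts$, pressure $\pi$ and enthalpy $h=\frac53e(r,\Theta)$. In a vacuum, $r=\Theta=\pi=h=0$. The \emph{relative energy} is
\begin{equation}\label{E}
E=\frac12\vr|\vu-\vU|^2+I,\qquad I=\vr e-\Theta\vr(s-\ts)-h\vr+\pi .
\end{equation}
Given a weak solution $(\vr_\ep,\vt_\ep,\vu_\ep)$, let $\Ee^\delta(t)$ denote $\iO E$ at time $t$, the reference state being the wave at time $t+\delta$. At $t=0$ it is computed from the data $(\vr_{0,\ep},\vt_{0,\ep},\vu_{0,\ep})$. We set
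\[
\Ee=\Ee^0,\qquad \Me=\max\Big\{\Ee(0),\ \esssup_{0<t<T}\Ee(t)\Big\}.
\]

\begin{Theorem}[\bf Convergence]\label{T1}
Consider a rarefaction wave with $K<5$, with or without vacuum. Let $(\vr_\ep,\vt_\ep,\vu_\ep)_{\ep>0}$ be weak solutions of the NSF system such that
\begin{equation}\label{hyp}
a(\ep)=o\big(\ep^{\frac12+\frac3\beta}\big),\qquad \Ee(0)+a(\ep)\iO\vt_{0,\ep}^4\to0\qquad\text{as }\ep\to0 .
\end{equation}
\begin{enumerate}
\item[(i)] If $d=2$, then $\Me\to0$. The density, momentum, entropy $\vr s$ and internal energy $\vr e$ converge to those of the wave in $L^\infty(0,T;L^1(\Omega))$.
\item[(ii)] If $d=3$, the same conclusions hold provided
\begin{equation}\label{T}
\ep\iT\vt_\ep^\beta\to0 .
\end{equation}
\item[(iii)] If $d=3$ and the wave has no vacuum, the following are equivalent: $\Me\to0$; condition \eqref{T}; every limit point $\vr$ of $\vr_\ep$ in $C_{\rm weak}([0,T];L^{5/3}(\Omega))$ satisfies $\vr(t,\cdot)>0$ a.e., for each $t$.
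\end{enumerate}
\end{Theorem}

The hypotheses of \cite{FeNe}, namely $a=o(\ep)$ and data converging in $L^1$ with uniform pointwise bounds, imply \eqref{hyp}. For a wave without vacuum, $\Me\to0$ also gives $\vt_\ep\to\tvt$ in measure, uniformly in time. We do not claim the $L^1$ convergence of $\vt_\ep$ stated in \cite{FeNe}, because $E$ does not control $\vt$ where $\vr$ is small.

\begin{Theorem}[\bf Optimal rate]\label{T2}
Let $d=2,3$, let the wave have no vacuum, and let $a(\ep)\le\ep$. Consider a weak solution with $\vt_\ep,\vt_{0,\ep}\le\overline\vt$ and with $\Ee(0)+\ep$ small enough.
\begin{enumerate}
\item[(i)] If $K<1$, then
\[
C^{-1}\big(\Ee(0)+\ep\big)\le\Me\le C\big(\Ee(0)+\ep\big).
\]
\item[(ii)] If $K<5$, then $\Me\le C(\Ee(0)+\ep)^{1-\alpha}$ for any $\alpha\in(0,1)$ with $\alpha\ge\alpha_K$.
\end{enumerate}
The constants depend only on the wave, the constitutive functions, $L$, $T$, $\overline\vt$ and $\alpha$.
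\end{Theorem}

No pointwise bound on the density or the velocity is assumed. For exact Riemann data, (i) gives $\Me\approx\ep$, and hence an $L^1$ error $O(\sqrt\ep)$ for $\vr$, $\vr\vu$, $\vt$. The lower bound comes from times $t\le\ep$. We do not assert it at a fixed positive time.

\begin{Proposition}[\bf Prepared data]\label{prep}
Let $d=3$, $a(\ep)\le\ep$, and let the wave have no vacuum, with $K$ arbitrary. Suppose that $\alpha>\alpha_K$, $\delta=\delta(\ep)\to0$, and
\[
A_\ep\equiv\Ee^\delta(0)+a(\ep)\iO\vt_{0,\ep}^4+\ep=o(\delta^{3+\alpha}).
\]
Then every family of weak solutions with these data satisfies $\Me\lesssim\delta$ for small $\ep$.
\end{Proposition}

\section{Uniform bounds}\label{U}

We drop the index $\ep$ from the solution when no confusion can arise. Since $P(Z)\gtrsim Z+Z^{5/3}$ and $0<S(Z)\lesssim1+\log^+(1/Z)$,
\begin{equation}\label{str}
\vr^{5/3}+\vr\vt\lesssim\vr e,\qquad \vr s^4\lesssim1+\vr e,\qquad \vr s=\vr^{3/4}(\vr s^4)^{1/4}\lesssim(1+\vr e)^{7/10}.
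\end{equation}
If $\vw$ vanishes on $\partial\Omega$, integration by parts gives Korn's inequality
\begin{equation}\label{Korn}
\iO\Big|\Grad\vw+\Grad^t\vw-\frac2d\Div\vw\,\mathbb I\Big|^2\ge2\iO|\Grad\vw|^2 .
\end{equation}
Together with Poincar\'e's inequality, this yields
\begin{equation}\label{X}
X\equiv\ep\|\vu\|^2_{W^{1,2}(\Omega)}+\ep\|\vt^{\beta/2}\|^2_{W^{1,2}(\Omega)}\lesssim\ep+\iO\sigma .
\end{equation}
The next lemma follows \cite[Section 3]{FeNe}.

\begin{Lemma}[\bf Uniform bounds]\label{UB}
Under \eqref{hyp}, for small $\ep$,
\begin{equation}\label{ub}
\esssup_{0<t<T}\iO\big(\vr|\vu|^2+\vr^{5/3}+\vr\vt+\vr s^4+a\vt^4\big)+\iT\sigma\lesssim1 .
\end{equation}
Moreover, $\bS$ and $a\vt^3(1+|\vu|)$ tend to zero in $L^1((0,T)\times\Omega)$. If \eqref{T} holds, so does $\vq/\vt$.
\end{Lemma}

\begin{proof}
By H\"older's inequality and $\beta>6$,
\begin{equation}\label{small}
\iO|\bS|+a\iO\vt^3(1+|\vu|)\lesssim\big(\ep^{\frac12-\frac1\beta}+a\ep^{-\frac12-\frac3\beta}\big)(1+X)=o(1)(1+X).
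\end{equation}
In \eqref{W3}, take $\vU$ and $\Theta$ affine in $x_1$ and independent of the other variables. By \eqref{str},
$\vr e_\ep-\Theta\vr s_\ep\ge\frac12\vr e+a\vt^4-C$. Hence the boundary integral is bounded below, its inflow part being prescribed.

On the right--hand side, $(\vr\vw\otimes\vw+p_\ep\mathbb I):\Grad\vU\ge0$ because $\tu_L<\tu_R$. Next,
\[
-\iO\frac\vq\vt\cdot\Grad\Theta=\ep\,\partial_{x_1}\Theta\int_{\tvt_L}^{\tvt_R}\frac{\kappa(z)}z\D z=O(\ep).
\]
The viscous and radiative terms are absorbed by means of \eqref{X} and \eqref{small}. The remaining terms are bounded by
$C(\vr|\vw|+\vr s|\vu|)\lesssim1+\vr|\vw|^2+\vr e$. Gronwall's lemma now gives \eqref{ub}.

The last two assertions follow from \eqref{small} and from $|\vq|/\vt\le\sqrt{\ep\kappa(\vt)\sigma}$.
\end{proof}

\section{The conductive entropy flux}\label{F}

Lemma \ref{UB} shows that the quantity in \eqref{T} is bounded, but not that it is small.

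\begin{Remark}\label{gap}
In \cite[Section 4.4]{FeNe}, the integral of $-\vq\cdot\Grad\tvt/\vt$ is absorbed into that of $\tvt\sigma$, up to an error vanishing with $\ep$. To see why this needs an argument, let $\kappa=1+\vt^\beta$ and, at a fixed small time $t$, take
$\vt=\tvt+\ep^{-1/\beta}\chi\,\tvt^{1/2}$. Here $\chi$ is a standard cut--off for a ball of radius $Mt$ centred in a fan, and $\vr=0$ in this ball. Then
\[
\ep\iO\kappa(\vt)\Big(\frac{\Grad\vt\cdot\Grad\tvt}{\vt}-\tvt\frac{|\Grad\vt|^2}{\vt^2}\Big)\to
\iO\tvt^{1+\frac\beta2}\Big(\frac14\chi^\beta|\Grad\log\tvt|^2-\chi^{\beta-2}|\Grad\chi|^2\Big).
\]
The two terms on the right have the orders $M^{d-1}t^{d-2}$ and $M^{d-2}t^{d-2}$, so the limit is positive for large $M$. Yet the entropy production stays bounded as $\ep\to0$, and the relative energy is only $O(M^dt^d)$. These fields are not solutions. They show only that more than the energy bounds must be used.
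\end{Remark}

In the rest of this section we assume \eqref{hyp}.

\subsection{The defect measure}

Embed $\Omega$ in the torus $\Omega^*=(\mathbb R/4L\mathbb Z)\times\mathbb T^{d-1}$, and extend $\vr_\ep$ and $\sigma$ by zero. Let $\vt_*=1+2\max\{\tvt_L,\tvt_R\}$, and define
\[
W_\ep=\ep\Big(1+\int_{\vt_*}^{\max\{\vt_\ep,\vt_*\}}\frac{\kappa(z)}z\D z\Big)\ \text{ in }\Omega,\qquad W_\ep=\ep\ \text{ in }\Omega^*\setminus\Omega .
\]
In $\Omega$ we have
\begin{equation}\label{We}
W_\ep\approx\ep(1+\vt_\ep^\beta),\qquad \frac{|\Grad W_\ep|^2}{W_\ep}\lesssim\sigma,\qquad
\Big|\frac{\vq}{\vt_\ep}+\Grad W_\ep\Big|\lesssim\sqrt{\ep\sigma}.
\end{equation}
So $\sqrt{W_\ep}$ is bounded in $L^2(0,T;W^{1,2}(\Omega^*))$, and $W_\ep$ is bounded in $L^1(0,T;W^{1,3/2}(\Omega^*))$ and in $L^1(0,T;L^3(\Omega^*))$. Any sequence $\ep\to0$ has a subsequence along which
\[
W_\ep\rightharpoonup W\ \text{ as measures on }[0,T]\times\Omega^*,\qquad
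\vr_\ep\to\vr\ \text{ in }C_{\rm weak}([0,T];L^{5/3}).
\]
Condition \eqref{T} says that $W=0$ for all such subsequences. We first show that $W$ lives in the vacuum.

\begin{Lemma}\label{defect}
There are a finite measure $\lambda$ on $[0,T]$ and $0\le G\in L^2(\lambda;W^{1,2}(\Omega^*))$ such that $W=G_t^2\D x\D\lambda(t)$. For $\lambda$--a.a.\ $t$, the function $G_t$ vanishes a.e.\ outside $\Omega$ and a.e.\ on $\{\vr(t,\cdot)>0\}$. For continuous $\varphi\ge0$,
\begin{equation}\label{lsc}
\iint\varphi|\Grad G_t|^2\D x\D\lambda\lesssim\liminf_{\ep\to0}\iT\varphi\sigma .
\end{equation}
\end{Lemma}

\begin{proof}
For a continuous vector field $\boldsymbol\xi$,
\[
\iint\varphi\big(2\boldsymbol\xi\cdot\Grad W_\ep-|\boldsymbol\xi|^2W_\ep\big)\le\iint\varphi\frac{|\Grad W_\ep|^2}{W_\ep}\lesssim\iT\varphi\sigma .
\]
Letting $\ep\to0$ with $\varphi=1$ and using the Riesz theorem, we find $\Grad W=\mathbf vW$ with $\mathbf v\in L^2(W)$. Letting $\boldsymbol\xi\to\mathbf v$ then bounds $\int\varphi|\mathbf v|^2\D W$ by the right--hand side of \eqref{lsc}.

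Disintegrate $W=W_t\D\lambda(t)$. For $\lambda$--a.a.\ $t$ we have $\Grad W_t=\mathbf v_tW_t$ with $\mathbf v_t\in L^2(W_t)$. Hence $W_t$ is a $BV$ function, and then a $W^{1,1}$ function. Its square root $G_t$ satisfies $\Grad G_t=\frac12\mathbf v_tG_t\in L^2$. This proves \eqref{lsc}. Clearly $G_t=0$ outside $\Omega$.

For $N>1$,
\[
\iT\vr_\ep W_\ep\lesssim\ep N^\beta+\esssup_t\|\vr_\ep1_{\{\vt_\ep>N\}}\|_{L^{3/2}} .
\]
By \eqref{ub}, $\vr_\ep1_{\{\vt_\ep>N\}}$ is $O(1/N)$ in $L^1$ and bounded in $L^{5/3}$. Therefore $\iT\vr_\ep W_\ep\to0$.

Let $J_n$ be standard even mollifiers on $\Omega^*$. Then $J_n*\vr_\ep\to J_n*\vr$ uniformly in $(t,x)$, and so
\[
\int J_n*\vr\D W=\lim_{\ep\to0}\iT\vr_\ep\,(J_n*W_\ep)\lesssim\limsup_{\ep\to0}\int_0^T\|J_n*W_\ep-W_\ep\|_{L^{5/2}}\D t .
\]
The right--hand side tends to zero as $n\to\infty$, since $W^{1,3/2}$ embeds compactly in $L^{5/2}$. Fatou's lemma gives $\iint\vr G_t^2\D x\D\lambda=0$.
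\end{proof}

\subsection{Two dimensions}

\begin{Proposition}\label{2D}
If $d=2$ and \eqref{hyp} holds, then \eqref{T} holds.
\end{Proposition}

\begin{proof}
We show that $G=0$ by testing the entropy inequality with a function that avoids almost all of the mass.

Let $\ell>0$ be small, with $T\ell^{-8}$ an integer, and let $t_j=j\ell^8$. Let $\omega_j(t)$ be the piecewise affine partition of unity on $[0,T]$ with nodes $t_j$. Denote balls by $\mathcal B(x,R)$, and put
\[
H_j=\Big\{x\in\Omega^*:\ {\rm dist}(x,\Omega^*\setminus\Omega)\le3\ell\ \text{ or }\int_{\mathcal B(x,\ell)}\vr(t_j)\ge\ell^{13}\Big\},\qquad D_j={\rm dist}(\cdot,H_j).
\]
In Steps 1 and 2 we suppose $|t-t_j|\le\ell^8$. No constant depends on $\ell$ or $j$.

\medskip\noindent\emph{Step 1: location of the mass.}
Let $\chi$ be $\ell^{-1}$--Lipschitz with compact support in $\Omega$. By \eqref{W1} and \eqref{ub},
$|\frac{\rm d}{{\rm d}t}\int\vr_\ep\chi^2|\lesssim\ell^{-1}(\int\vr_\ep\chi^2)^{1/2}$. Consequently
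\begin{equation}\label{move}
\Big|\Big(\int\vr(t)\chi^2\Big)^{1/2}-\Big(\int\vr(t_j)\chi^2\Big)^{1/2}\Big|\lesssim\ell^7 .
\end{equation}
The complement of $H_j$ is covered by $O(\ell^{-2})$ balls of radius $\ell$ centred in it, so its mass at time $t_j$ is $O(\ell^{11})$. Take $\chi=\min\{1,D_j/\ell\}$ in \eqref{move}. It follows that $\int_{\{D_j\ge\ell\}}\vr_\ep(t)\lesssim\ell^{11}$, uniformly in $t$, once $\ep$ is small depending on $\ell$. By H\"older's inequality and \eqref{ub},
\begin{equation}\label{light}
\int_{\{D_j\ge\ell\}}\vr_\ep s(\vr_\ep,\vt_\ep)\lesssim\ell^{33/4},\qquad
\int_{\{D_j\ge\ell\}}\vr_\ep s(\vr_\ep,\vt_\ep)|\vu_\ep|\lesssim\ell^{11/4}.
\end{equation}

Now let $x\in H_j$. If ${\rm dist}(x,\Omega^*\setminus\Omega)>3\ell$, then \eqref{move} gives $\int_{\mathcal B(x,2\ell)}\vr(t)\ge\ell^{13}/4$. As $\vr(t)$ is bounded in $L^{5/3}$, it is positive on a subset of this ball of measure at least $\ell^{33}$. Otherwise, a fixed fraction of $\mathcal B(x,4\ell)$ lies outside $\Omega$. In both cases, for $\lambda$--a.a.\ $t$, Lemma \ref{defect} shows that $G_t$ vanishes on a subset of $\mathcal B(x,4\ell)$ of measure at least $\ell^{33}$.

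\medskip\noindent\emph{Step 2: a Hardy type inequality.}
Let $\overline G$ be the mean of $G_t$ over a disc $\mathcal B$. Trudinger's inequality \cite{Tru} states that, with absolute constants $c_0,C>0$,
\[
\int_{\mathcal B}\exp\Big(c_0|G_t-\overline G|^2/\|\Grad G_t\|^2_{L^2(\mathcal B)}\Big)\le C|\mathcal B| .
\]
Take $\mathcal B=\mathcal B(x,4R)$ with $x\in H_j$ and $\ell\le R\le4\sqrt\ell$. Restricting the integral to the zero set of $G_t$, we obtain $\overline G^2\lesssim|\log\ell|\,\|\Grad G_t\|^2_{L^2(\mathcal B)}$. Apply Poincar\'e's inequality and sum over a maximal $R$--separated subset of $H_j$. The discs have bounded overlap, so
\begin{equation}\label{Poin}
\int_{\{D_j\le R\}}G_t^2\lesssim R^2|\log\ell|\int_{\{D_j\le4R\}}|\Grad G_t|^2 .
\end{equation}
Define
\[
\psi_j=\min\Big\{1,\frac{2\log^+(D_j/\ell)}{|\log\ell|}\Big\},\qquad N_j=\{D_j\le4\sqrt\ell\}.
\]
The gradient of $\psi_j$ vanishes a.e.\ outside $\{\ell<D_j<\sqrt\ell\}$ and is at most $2/(D_j|\log\ell|)$. Summing \eqref{Poin} over the $O(|\log\ell|)$ radii $R=2^{-k}\sqrt\ell\ge\ell$, $k\ge0$, gives
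\begin{equation}\label{Hardy}
\int G_t^2|\Grad\psi_j|^2\lesssim\int_{N_j}|\Grad G_t|^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the entropy inequality.}
Use $\varphi=\sum_j\omega_j(t)\psi_j^2(x)$ in \eqref{W2}. Let $\tau\to T$, and then $\ep\to0$. The radiative terms vanish by Lemma \ref{UB}, and the initial term has a favourable sign. Since $|\omega_j'|\le\ell^{-8}$ and $|\Grad\psi_j|\le\ell^{-1}$, the other terms containing $\vr s$ are $O(\ell^{1/4})$ by \eqref{light}. Finally, $\int\omega_jW_\ep\D t$ converges to $\int\omega_jG_t^2\D\lambda$ weakly in $W^{1,3/2}$. Thus \eqref{We} and \eqref{lsc} yield
\[
\sum_j\iint\omega_j\psi_j^2|\Grad G_t|^2\D x\D\lambda\lesssim\sum_j\iint\omega_j\psi_j|\Grad G_t|\,G_t|\Grad\psi_j|\D x\D\lambda+\ell^{1/4}.
\]
By Young's inequality and \eqref{Hardy}, and because $\psi_j=1$ outside $N_j$,
\begin{equation}\label{fill}
\iint|\Grad G_t|^2\D x\D\lambda\lesssim\int\sum_j\omega_j(t)\int_{N_j}|\Grad G_t|^2\D x\D\lambda+\ell^{1/4}.
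\end{equation}

Fix $t$ and let $\ell\to0$. If $\omega_j(t)>0$, then \eqref{Poin} gives $\int_{N_j}G_t^2\lesssim\ell|\log\ell|\,\|\Grad G_t\|_{L^2}^2\to0$. The finite measure $|\Grad G_t|^2\D x$ is absolutely continuous with respect to $G_t^2\D x$, so $\int_{N_j}|\Grad G_t|^2\to0$ as well. By dominated convergence, the right--hand side of \eqref{fill} tends to zero. Hence $G_t$ is constant in $x$. It vanishes outside $\Omega$, and so $W=0$.
\end{proof}

\section{Relative energy estimates}\label{R}

\subsection{Relative energy}

By \eqref{B}, a reference state with entropy $\ts$ and speed of sound $c$ satisfies
\[
h=\tfrac32c^2,\qquad \Theta=bh,\qquad \pi=\tfrac25rh,
\]
and ${\rm d}\pi=r\,{\rm d}h$ when $\ts$ is fixed. Put $z=\vr B(s)$ and $\tilde z=rB(\ts)$. In the notation of \eqref{K},
\begin{equation}\label{dec}
I=\vr e-h\vr(1+\zeta)+\pi=\Big(z^{5/3}-\frac53\tilde z^{2/3}z+\frac23\tilde z^{5/3}\Big)+h\vr\Phi\ge h\vr\Phi .
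\end{equation}
For $r>0$, the function $I$ is convex in $(\vr,\vr s)$ and has a nondegenerate minimum at the reference state. Call $(\vr,\vt)$ \emph{essential} if $\vr/r,\vt/\Theta\in[\frac12,2]$. For $r$ in a compact subset of $(0,\infty)$, convexity and \eqref{str} give the usual bounds
\begin{equation}\label{coer}
I\gtrsim|\vr-r|^2+|\vt-\Theta|^2\ \text{ at essential states},\qquad I\gtrsim1+\vr e\ \text{ at all others}.
\end{equation}

For bounded reference states, vacuum included, \eqref{str} implies $\vr|\vu|^2+\vr e\lesssim1+E$. The relative energies $E_1$, $E_2$ of one state with respect to two such reference states differ by an affine function of $(\vr,\vr\vu,\vr s)$. Therefore
\begin{equation}\label{cmp}
E_1\le E_2+C\Delta\,(1+E_2),
\end{equation}
where $\Delta$ is the distance between the two values of $(\vU,\Theta,h-\ts\Theta,\pi)$. For the wave, these coefficients are Lipschitz functions of $x_1/t$ whose derivatives have compact support. A time shift by $\delta$ changes them by $O(\delta)$ in $L^1(\Omega)$, whence
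\begin{equation}\label{shift}
\Ee(t)+\delta\approx\Ee^\delta(t)+\delta .
\end{equation}

\subsection{Relative energy inequality}

From now on, the subscript $x$ denotes $\partial_{x_1}$. A \emph{profile} is a Lipschitz pair $(U,c)(t,x_1)$ with $c\ge0$ and $3|c_x|\le U_x$ that agrees with the wave near $\partial\Omega$. Together with $\vU=(U,0)$ and the entropy $\ts$, it defines a reference state at each point. If the wave contains a vacuum, we use only its time shifts as profiles, with $\ts_L$ and $\ts_R$ on the respective sides.

Set $D_t=\partial_t+U\partial_{x_1}$, $\vw=\vu-\vU$, and
\[
R_1=D_tU+h_x,\qquad R_2=D_th+\tfrac23hU_x,\qquad
\mathcal Q=U_x\big(\vr w_1^2+\tfrac23I\big)+\vr\zeta w_1h_x .
\]
For the shifted wave, $R_1=R_2=0$.

\begin{Lemma}\label{REI}
For any weak solution, any profile and a.a.\ $\tau$,
\begin{align}
\Big[\iO E\Big]_0^\tau+\iQ(\mathcal Q+\Theta\sigma)
&\le\iQ\Big(\bS:\Grad\vU-\frac\vq\vt\cdot\Grad\Theta\Big)\nonumber\\
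&\quad-\iQ\big(\vr w_1R_1+(\vr+\vr\zeta-r)R_2\big)+C\mathcal A,\label{rei}
\end{align}
where
\[
\mathcal A=a\Big(1+\iO\vt_{0,\ep}^4+\iQ\vt^3\big(|\partial_t\Theta|+|u_1||\Theta_x|\big)\Big).
\]
\end{Lemma}

\begin{proof}
Inequality \eqref{W3} is affine in $\Theta$. It therefore extends to $\Theta\ge0$, by taking convex combinations with a positive extension. Subtract from it \eqref{W1} with $\varphi=h-\ts\Theta$, and add
\[
\Big[\iO\pi\Big]_0^\tau+\int_0^\tau\!\!\int_{\partial\Omega}\pi\,\vU\cdot\mathbf n=\iQ(rD_th+\pi U_x).
\]
Up to $O(a)$, the boundary integrand becomes $I\,\vu\cdot\mathbf n$. It is zero on the inflow part and nonnegative elsewhere. The radiative terms contribute at most $C\mathcal A$, since $3\vt^4-4\Theta\vt^3\ge-\Theta^4$ and $U_x\ge0$.

The remaining terms on the right that contain neither $\bS$ nor $\vq$ add up to
\[
-\vr w_1^2U_x-\vr w_1(D_tU+h_x)-\vr\zeta w_1h_x-(\vr+\vr\zeta-r)D_th-(p-\pi)U_x .
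\]
Insert $D_th=R_2-\frac23hU_x$, and use $p-\pi-\frac23h(\vr+\vr\zeta-r)=\frac23I$.
\end{proof}

\subsection{The singular term}

\begin{Lemma}\label{Qlem}
For any profile, $\mathcal Q\ge(1-\sqrt K)\,U_x(\vr w_1^2+\frac23I)$. For the wave at time $t+\delta$ and any $\alpha\ge\alpha_K$,
\[
\mathcal Q\ge-\frac{\alpha}{t+\delta}E .
\]
\end{Lemma}

\begin{proof}
Let $y_1=\sqrt\vr\,|w_1|$ and $y_2=(\frac23I)^{1/2}$. By \eqref{dec} and \eqref{K}, $y_2^2\ge c^2\vr\Phi\ge c^2\vr\zeta^2/(4K)$. Also $|h_x|=3c|c_x|\le cU_x$. Hence
\[
\mathcal Q\ge U_x\big(y_1^2+y_2^2-2\sqrt K\,y_1y_2\big),
\]
which proves the first claim.

For the shifted wave, $h_x=0$ and $\mathcal Q\ge0$ outside the fans. Inside them, $1/(t+\delta)=\frac43U_x$ by \eqref{fan}. As $E\ge\frac12y_1^2+\frac32y_2^2$,
\[
\mathcal Q+\frac\alpha{t+\delta}E\ge U_x\Big(\big(1+\tfrac23\alpha\big)y_1^2+(1+2\alpha)y_2^2-2\sqrt K\,y_1y_2\Big).
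\]
This form is nonnegative, because $(1+\frac23\alpha)(1+2\alpha)\ge K$ for $\alpha\ge\alpha_K$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{P1}

Assume \eqref{T}. For $d=2$ this is no restriction, by Proposition \ref{2D}. Fix a small $\delta>0$, and use the wave at time $t+\delta$ in \eqref{rei}. Its derivatives are bounded by $C/\delta$. By Lemma \ref{UB}, the right--hand side of \eqref{rei} then tends to zero with $\ep$, uniformly in $\tau$. Lemma \ref{Qlem} and \eqref{shift} give
\[
\Ee^\delta(\tau)\le C\delta+o(1)+\int_0^\tau\frac{\alpha_K}{t+\delta}\,\Ee^\delta(t)\D t .
\]
By Gronwall's lemma and \eqref{shift} again,
\[
\limsup_{\ep\to0}\Me\lesssim\delta\,(1+T/\delta)^{\alpha_K},
\]
with a constant independent of $\delta$. Since $\alpha_K<1$, letting $\delta\to0$ shows that $\Me\to0$.

For the $L^1$ convergence, it is enough to check that for each $\gamma>0$
\[
|\vr-r|+|\vr\vu-r\vU|+|\vr s-r\ts|+|\vr e-\tfrac32\pi|\le\gamma+C_\gamma E ,
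\]
uniformly over the states of the wave. The left--hand side is at most $C(1+E)$. So we need only show that it tends to zero along any sequence with $E\to0$, and we may assume that $r$ converges. If the limit of $r$ is positive, this follows from \eqref{coer}. If it is zero, then $\vr e\to0$ by \eqref{E}, and $\vr,\vr s,\vr\vu\to0$ by \eqref{str}. This proves (i) and (ii).

In (iii), $\Me\to0$ implies that the only limit point of $\vr_\ep$ is $\tvr>0$. If all limit points are positive, Lemma \ref{defect} gives $W=0$, that is, \eqref{T}. Finally, \eqref{T} implies $\Me\to0$ by (ii). \qed

\section{Proofs of Theorem \ref{T2} and Proposition \ref{prep}}\label{P2}

In this section the wave has no vacuum and $a\le\ep$.

\subsection{Estimates based on the shifted wave}

For the shifted wave we have $\Theta\gtrsim1$, $|\partial_t\Theta|+|\Theta_x|\lesssim U_x$, and $\iO U_x^2\lesssim1/(t+\delta)$. For any $\gamma>0$, the Cauchy--Schwarz inequality gives
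\[
|\bS:\Grad\vU|+\frac{|\vq|}\vt|\Theta_x|+a\vt^3(1+|\vu|)U_x\le\gamma\big(\sigma+\ep+\ep|\vu|^2\big)+C_\gamma\ep(1+\vt^\beta)U_x^2 .
\]
Combine this with \eqref{rei}, \eqref{X} and Lemma \ref{Qlem}. For $\alpha\ge\alpha_K$ and some $c_0>0$,
\begin{equation}\label{basic}
\Ee^\delta(\tau)+c_0\iQ\sigma\le\Ee^\delta(0)+C\ep+Ca\iO\vt_{0,\ep}^4+\int_0^\tau\frac{\alpha\Ee^\delta+C\ep}{t+\delta}\D t+C\ep\iQ\vt^\beta U_x^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
Since $\vt\le\overline\vt$, the last term in \eqref{basic} can be included in the preceding one. Take $\delta=\Ee(0)+\ep$ and apply Gronwall's lemma to $\Ee^\delta+C\ep/\alpha$. With \eqref{shift}, this gives $\Me\lesssim\delta(1+T/\delta)^\alpha\lesssim\delta^{1-\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prep}]
Let $f=(\vt^{\beta/2}-\vt_*^{\beta/2})^+$, so that $\vt^\beta\lesssim1+f^2$. By \eqref{coer}, $|\{f>0\}|\lesssim\Ee^\delta$. The inequalities of H\"older and Sobolev give $\ep\iO f^2\lesssim(\Ee^\delta)^{2/3}\iO\sigma$. Thus \eqref{basic} implies $\Ee^\delta\le y$ a.e., where
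\[
y(\tau)=CA_\ep+\int_0^\tau\frac{\alpha\Ee^\delta+C\ep}{t+\delta}\D t+\int_0^\tau\Big(C\delta^{-2}(\Ee^\delta)^{2/3}-c_0\Big)^+\Big(\iO\sigma\Big)\D t .
\]
As long as $y\le(c_0/C)^{3/2}\delta^3$, the last integral vanishes, and Gronwall's lemma gives $y\lesssim A_\ep\delta^{-\alpha}=o(\delta^3)$. The function $y$ is continuous, so for small $\ep$ this bound holds on all of $[0,T]$. We conclude by \eqref{shift}.
\end{proof}

\subsection{The lower bound in Theorem \ref{T2} (i)}

By definition $\Me\ge\Ee(0)$. Suppose that $\Me\le\gamma\ep$ with $0<\gamma\le1$. We must bound $\gamma$ from below. Use \eqref{basic} with $\delta=\ep$ and $\tau\le\ep$. In view of \eqref{shift} and \eqref{X},
\begin{equation}\label{up}
\int_0^\ep\!\!\iO|\Grad\vu|^2\lesssim1 .
\end{equation}

Choose $M$ so that the wave equals its end states for $|x_1|>Mt$, and consider the two slabs $Mt<\pm x_1<(M+1)t$. By \eqref{coer}, the set where $|u_1-\tu|>\frac14(\tu_R-\tu_L)$ has measure at most $C_1\gamma\ep$. Let $2C_1\gamma\ep<t<\ep$. Then at least half of the lines parallel to the $x_1$--axis meet each slab outside this set. On such a line, $u_1$ increases by at least $\frac12(\tu_R-\tu_L)$ over a length of at most $2(M+1)t$.

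Hence $\iO|\Grad\vu|^2\gtrsim1/t$ for a.a.\ such $t$. By \eqref{up}, $\log^+\big(1/(2C_1\gamma)\big)\lesssim1$, and so $\gamma\gtrsim1$.

\subsection{The upper bound in Theorem \ref{T2} (i)}

For $\alpha=0$, inequality \eqref{basic} leaves an error $\ep|\log\ep|$. To remove the logarithm, we smooth the corners of the wave and use the positivity of $\mathcal Q$.

\subsubsection{A smooth profile}

Let $N\ge1$ be a constant to be fixed later, and put $t'=t+N\ep$, $\ell=\sqrt{\ep t'}$. Then $\ell/t'=\sqrt{\ep/t'}\le N^{-1/2}$. Let $J$ be an even probability density supported in $[-1,1]$, with $\sqrt J$ smooth, and let $J_\ell=\ell^{-1}J(\cdot/\ell)$. For small $\ep$,
\[
(U,c)(t,\cdot)=J_\ell*(\tu,\tc)(t',\cdot)
\]
is a profile. The constants below do not depend on $N$. We have $U_x\le1/t'$, $\int U_x\D x_1=\tu_R-\tu_L$, and $U_x=0$ for $|x_1|\ge Ct'$.

Let $\mathcal C$ be the $\ell$--neighbourhood of the edges of the fans. Outside $\mathcal C$ the profile equals the wave at time $t'$, because $\tu$ and $\tc$ are piecewise affine. On $\mathcal C$ they differ by $O(\ell/t')$. Their $L^1$ distance is therefore $O(\ell^2/t')=O(\ep)$. We claim that
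\begin{equation}\label{prof}
|R_1|+|R_2|\lesssim\frac\ell{t'}U_x1_{\mathcal C},\qquad |\partial_t\Theta|\lesssim U_x,\qquad
|U_{xx}|^2+|c_{xx}|^2\lesssim\frac{U_x}{t'\ell^2}1_{\mathcal C}.
\end{equation}

Indeed, $R_1=\frac12(R_++R_-)$ and $R_2=\frac c2(R_+-R_-)$, where $R_\pm=(\partial_t+(U\pm c)\partial_{x_1})(U\pm3c)$. These expressions vanish for the wave itself. Hence
\[
R_\pm=\int J(z)\Big[(U\pm c)(t,x_1)-(\tu\pm\tc)(t',x_1-\ell z)-\frac{\ell z}{2t'}\Big](\tu\pm3\tc)_x(t',x_1-\ell z)\D z .
\]
The bracket is $O(\ell/t')$, and $|(\tu\pm3\tc)_x|\le2\tu_x$. This gives the first bound in \eqref{prof}. The second follows from the definition of $R_2$. The third follows from
\[
\big(|J_\ell'|*\tu_x\big)^2\le(J_\ell*\tu_x)\,\|\tu_x\|_{L^\infty}\int\frac{|J_\ell'|^2}{J_\ell}.
\]

Let $Y=\vr w_1^2+I$. Since $K<1$, Lemma \ref{Qlem} gives
\begin{equation}\label{good}
\mathcal Q\gtrsim U_xY .
\end{equation}
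By \eqref{coer}, $|\vr w_1|+|\vr+\vr\zeta-r|\lesssim Y+\sqrt Y$. Using \eqref{prof} and $\int_{\mathcal C}U_x\D x_1\lesssim\ell/t'$, we get for any $\gamma>0$
\begin{equation}\label{res}
\iO\big|\vr w_1R_1+(\vr+\vr\zeta-r)R_2\big|\le\big(CN^{-1/2}+\gamma\big)\iO U_xY+C_\gamma(\ep/t')^{3/2}.
\end{equation}
Since $\vt\le\overline\vt$ and $\iO|w_1|U_x\lesssim\|\Grad\vw\|_{L^2(\Omega)}$, we also have
\begin{equation}\label{rad}
\mathcal A\le\gamma\ep\iQ|\Grad\vw|^2+C_\gamma\ep .
\end{equation}

\subsubsection{Dissipative terms}

Put $v=\log(\vt/\Theta)$, $m=\min\{|v|,1\}$ and $k=\min\{\Theta/\vt,1\}$. The bound $\vt\le\overline\vt$ gives $k\gtrsim1$ and $|1-k|+|\vt-\Theta|\lesssim m$. Write $\bS:\Grad\vU=\ep\langle\Grad\vu,\Grad\vU\rangle_\vt$, where the bilinear form is symmetric and nonnegative. Then
\begin{align*}
\frac1\ep\Big(\bS:\Grad\vU-\frac\vq\vt\cdot\Grad\Theta-\Theta\sigma\Big)
&\le-k\langle\Grad\vw,\Grad\vw\rangle_\vt+(1-2k)\langle\Grad\vw,\Grad\vU\rangle_\vt\\
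&\quad+(1-k)\langle\Grad\vU,\Grad\vU\rangle_\vt-\kappa(\vt)\Theta|\Grad v|^2-\kappa(\vt)\Theta_xv_x .
\end{align*}
In the second, third and fifth terms, replace $k$ by $1$ and $\vt$ by $\Theta$. The error is at most $CmU_x(|\Grad\vw|+|\Grad v|+U_x)$. On integration over $\Omega$, the tangential derivatives drop out of $\langle\Grad\vw,\Grad\vU\rangle_\Theta$. By \eqref{Korn} and Young's inequality,
\begin{equation}\label{diss}
\iO\Big(\bS:\Grad\vU-\frac\vq\vt\cdot\Grad\Theta-\Theta\sigma\Big)\le-c_0\ep\iO\big(|\Grad\vw|^2+|\Grad v|^2\big)+\int_{\mathbb T^{d-1}}\mathcal L .
\end{equation}
Here, with $\nu=(2-\frac2d)\mu+\eta$,
\[
\mathcal L=\ep\Big|\int\big(\nu(\Theta)U_x(w_1)_x+\kappa(\Theta)\Theta_xv_x\big)\D x_1\Big|+C\ep\int mU_x^2\D x_1 .
\]

We estimate $\mathcal L$ on each line parallel to the $x_1$--axis. Set
\[
\mathbf f=(w_1,v),\qquad Q=\int U_xY\D x_1,\qquad F=\ep\int|\mathbf f_x|^2\D x_1,
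\]
and let $1\ll M\ll N$. If $Q\ge M\ep/t'$, then
\begin{equation}\label{L1}
\mathcal L\lesssim\sqrt{F\ep/t'}+\ep/t'\lesssim M^{-1/2}(Q+F).
\end{equation}

Suppose instead that $Q<M\ep/t'\le M/N$. By \eqref{coer}, the nonessential points of the line have measure $O(Q)$ with respect to $U_x\D x_1$. This is less than half of the total measure $\tu_R-\tu_L$. The integral of $U_x|\mathbf f|^2$ over the essential points is $O(Q)$. Hence $|\mathbf f|^2\lesssim Q$ at some point of the support of $U_x$, and $|\mathbf f|^2\lesssim Q+t'F/\ep$ on all of it. Consequently
\[
\int U_x|\mathbf f|^2\D x_1\lesssim Q+Q\,(Q+t'F/\ep)\lesssim Q+MF .
\]
Integrating by parts in $\mathcal L$ and using \eqref{prof}, we obtain
\begin{align}
\mathcal L&\lesssim\ep\int\big(|U_{xx}|+|c_{xx}|+U_x^2\big)|\mathbf f|\D x_1\lesssim\frac{\ep}{\sqrt{t'\ell}}\,(Q+MF)^{1/2}\nonumber\\
&\le\gamma(Q+F)+C_{\gamma,M}(\ep/t')^{3/2}.\label{L2}
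\end{align}

\subsubsection{Conclusion}

Choose $\gamma$ small, $M$ large, and then $N$ large. Insert \eqref{good}--\eqref{L2} into \eqref{rei}. All the error terms containing $Y$, $\Grad\vw$ or $\Grad v$ are absorbed, which leaves
\[
\Big[\iO E\Big]_0^\tau\lesssim\ep+\int_0^\infty\Big(\frac{\ep}{t+N\ep}\Big)^{3/2}\D t\lesssim\ep .
\]
At each time $t\ge0$, the profile is within $O(\ep)$ of the unshifted wave in $L^1(\Omega)$. By \eqref{cmp}, $\iO E+\ep\approx\Ee+\ep$. Therefore $\Me\lesssim\Ee(0)+\ep$, and Theorem \ref{T2} is proved. \qed

\end{document}
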